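\documentclass[preprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sbar}{\bar S_{bb}}

\begin{document}

\title{Classifying weakly fractal basin boundaries using the boundary basin entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The boundary basin entropy $S_{bb}$ of a smooth planar boundary is $S_0=0.439\ldots$, and a departure from this value is used to classify a boundary as fractal. The test is known to work in one direction only. Here, we make it necessary and sufficient for closed boundary curves that are flat, up to a small relative error $\eta$, at all small scales. If such a curve has dimension $1+\delta$, we prove that the scale average of $S_{bb}$ lies between $S_0(\delta/C)^{\delta/2}$ and $S_0(C\eta)^{\delta}<S_0$ when $\delta>0$, and equals $S_0$ when $\delta=0$. Weak fractality therefore lowers the boundary basin entropy. The Julia sets of $z^2+c$ with small $c$ attain both bounds, and for them $S_{bb}=S_0[1-\frac12\delta\log(1/\delta)+O(\delta)]$ at every small box size. We also construct Wada boundaries for which $S_{bb}$ tends exactly to $S_0$, so the test cannot be complete for all boundaries.
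\end{abstract}

\maketitle

\section{Introduction}

When several attractors coexist, our ability to predict the fate of an orbit depends on the geometry of the boundaries between their basins. These may be smooth or fractal~\cite{grebogi,mcdonald}, they may be shared by three or more basins~\cite{kennedy}, and in riddled basins they may fill whole regions of phase space~\cite{alexander}. The basin entropy $S_b$ and the boundary basin entropy $S_{bb}$~\cite{daza2016} measure the resulting uncertainty. The decay of $S_b$ with the box size has been used to estimate dimensions~\cite{gusso}, and other descriptors of basins continue to appear~\cite{datseris,graphs}.

Daza, Wagemakers and Sanju\'an~\cite{daza2022} organized the usual types of basins by means of these two entropies. The first division in their classification assigns $S_{bb}=0.439$ to smooth boundaries and $S_{bb}\neq0.439$ to fractal ones. It rests on the test of Puy \emph{et al.}~\cite{puy}, who computed the value for a straight boundary and stressed that a deviation from it is a sufficient, but not a necessary, sign of fractality. The later review~\cite{daza2023} describes the test in the same way, and suggests looking for a quantity that integrates the basin entropy over scales. These works leave open when the converse holds, which sign the deviation has, and how it depends on the dimension.

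We answer the three questions for weakly fractal boundaries, meaning closed curves that stay close to a line in every small disk. No self-similarity or hyperbolicity is assumed. The scale average of $S_{bb}$ equals the smooth value if and only if the dimension is one, and otherwise it is \emph{smaller}, by an amount that we bound on both sides. The sign is opposite to the one sought by the $\log2$ criterion~\cite{daza2016}, which looks for an excess of entropy. The reason is that the entropy of a box and the number of boundary boxes measure the length of the boundary at two different scales.

Section~\ref{sec:basics} sets up the definitions. In Sec.~\ref{sec:lacunarity} we identify the two scales, and in Sec.~\ref{sec:exponent} we deduce the classification. Section~\ref{sec:julia} gives the law at a single scale for quadratic Julia sets, and Sec.~\ref{sec:wada} shows that the test fails for some Wada boundaries. The results are collected in Sec.~\ref{sec:discussion}.

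\section{Basics of the boundary basin entropy}
\label{sec:basics}

Until Sec.~\ref{sec:wada}, there are two basins $A$ and $B$, the inside and the outside of a Jordan curve $\Gamma$ in the plane. As in Ref.~\cite{puy}, the boxes are disks $D(x,\varepsilon)$ of radius $\varepsilon$, with centers uniformly distributed in a large region $\Omega$. Let $p(x,\varepsilon)$ be the fraction of the area of the box that belongs to $A$, and let $h(p)=-p\log p-(1-p)\log(1-p)$. We put
\begin{equation}
\mathcal S(\varepsilon)=\int h(p(x,\varepsilon))\,dx,\qquad
V(\varepsilon)=\operatorname{area}\{x:\dist(x,\Gamma)<\varepsilon\}.
\end{equation}
The two entropies are $S_b=\mathcal S/|\Omega|$ and $S_{bb}=\mathcal S/V$. A unit disk centered at height $t\in[-1,1]$ has a fraction $P(t)=(\arccos t-t\sqrt{1-t^2})/\pi$ of its area below the horizontal axis, so a straight boundary gives~\cite{puy}
\begin{equation}
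S_0=\frac12\int_{-1}^1h(P(t))\,dt=0.4395\ldots
\end{equation}

The uncertainty exponent is $\alpha=\liminf_{\varepsilon\to0}\log V(\varepsilon)/\log\varepsilon$. With $\delta=1-\alpha$, the (upper) box-counting dimension of $\Gamma$ is $1+\delta$. Since $S_{bb}(\varepsilon)$ need not converge, we use its geometric mean over scales,
\begin{equation}
\log\Sbar=\liminf_{\varepsilon\to0}\frac1{\log(\varepsilon_1/\varepsilon)}\int_\varepsilon^{\varepsilon_1}\log S_{bb}(\rho)\,\frac{d\rho}\rho .
\end{equation}
It does not depend on $\varepsilon_1$, and it equals $\lim_{\varepsilon\to0}S_{bb}(\varepsilon)$ whenever that limit exists.

Weak fractality is expressed through the flatness condition of Reifenberg~\cite{reifenberg}. We call $\Gamma$ \emph{$\eta$-flat} if there is an $r_0>0$ with the following property. For every $z\in\Gamma$ and $r\le r_0$, there is a line through $z$ such that the two parts of $D(z,r)$ farther than $\eta r$ from the line lie in different basins. Smooth curves are $\eta$-flat for every $\eta>0$. Koch curves with small angles and Julia sets close to a circle are $\eta$-flat with small $\eta$, although they are fractal.

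From now on $\Gamma$ is $\eta$-flat, with $\eta\le\eta_0$ for a small absolute constant $\eta_0$, and $r_*=\eta r_0/100$. The letter $C$ and the symbol $O(\cdot)$ involve absolute constants only. Terms written $O_\Gamma(1)$ remain bounded as $\varepsilon\to0$ when all other data are fixed.

\section{Lacunarity: length of the boundary at two scales}
\label{sec:lacunarity}

In Ref.~\cite{daza2022}, the prefactor of the basin entropy is interpreted as a size of the boundary, related to its lacunarity. For sets of finite perimeter, a similar entropy built from the heat kernel has been related to the perimeter~\cite{sangha}. Our curves may have infinite length, so we need a length that depends on the resolution.

Fix a smooth, radial, nonincreasing probability density $\varphi$ supported in the unit disk, and let $\varphi_r(x)=r^{-2}\varphi(x/r)$. We define
\begin{equation}
u_r=\mathbf 1_A*\varphi_r,\qquad M_r=\{u_r=1/2\},\qquad L(r)=\text{length of }M_r .
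\end{equation}
Smoothing a flat set in this way is a known device~\cite{hongwang}. The actual roughness of $\Gamma$ in a disk is measured by the Jones number~\cite{jones}
\begin{equation}
\beta(x,r)=\frac1r\,\inf_{\text{lines }\ell}\ \sup_{z\in\Gamma\cap D(x,r)}\dist(z,\ell),
\end{equation}
which is set to zero if the disk misses $\Gamma$. Flatness gives $\beta(x,r)\le2\eta$ for $r\le r_0/2$.

\begin{lemma}\label{lem:curve}
There is an absolute constant $K$ such that, for $r\le r_*$, the set $M_r$ is a smooth closed curve with the following properties. Its unit normal toward $B$ is denoted by $\nu$ and its curvature by $\kappa$.

(a) Let $m\in M_r$ and $\beta=\beta(m,20r)$. In $D(m,10r)$, the curve $M_r$ is a graph over its tangent line at $m$, with slope $O(\beta)$ and curvature $O(\beta/r)$. In the same disk, $\Gamma$ lies in a strip of half-width $O(\beta r)$ around that line, with $A$ on one side of the strip and $B$ on the other.

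(b) The map $(m,t)\mapsto m+t\nu(m)$ is injective for $|t|<2r/(K\eta)$, with Jacobian $1-\kappa t>0$.

(c) Each of the curves $\Gamma$ and $M_r$ lies within $O(\eta r)$ of the other. Moreover, $L(r)\ge r_0/2$ and $rL(r)\le V(r)\le3rL(r)$.
\end{lemma}

\begin{proof}
Take any point $z$ with $\dist(z,\Gamma)\le r$ and put $\beta=\beta(z,20r)$. Choose coordinates in which the optimal line is $y_2=0$. The two parts of $D(z,20r)$ outside the strip $|y_2|\le20\beta r$ miss $\Gamma$, so each lies in a single basin. These basins are different. Otherwise one basin would fill only a fraction $O(\eta)$ of the disk of radius $r$ around the point of $\Gamma$ nearest to $z$, which contradicts flatness. Say that $A$ is below. In $D(z,19r)$ we then have
\[
u_r(y)=\Theta(y_2/r)+\xi(y),\qquad |\nabla^j\xi|\le C\beta r^{-j}\quad(j=0,1,2),
\]
where $\Theta$ is a fixed nonincreasing function with $\Theta(0)=1/2$ and $\Theta'(0)<0$. Hence $u_r$ crosses the level $1/2$ in a strip $|y_2|\le C\beta r$, and nowhere else. In that strip $\partial_2u_r\le-1/(Cr)$ and $\partial_1u_r=O(\beta/r)$. Also, $\partial_1^2u_r$ and $\partial_1\partial_2u_r$ are $O(\beta/r^2)$, and $\partial_2^2u_r=O(1/r^2)$. By implicit differentiation, the level set is a graph $y_2=g(y_1)$ with $g=O(\beta r)$, $g'=O(\beta)$ and $g''=O(\beta/r)$.

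Every point of $M_r$ is within $r$ of $\Gamma$, so taking $z=m$ proves (a). In particular, the normal line at $m$ meets $\Gamma$ within $O(\beta r)$ of $m$. Taking $z\in\Gamma$ shows that $\Gamma$ is within $O(\eta r)$ of $M_r$.

For (b), we use the tangent-disk criterion of Federer~\cite{federer}. Let $m,m'\in M_r$ be at distance $\rho$, and let $T_m$ be the tangent line at $m$. We claim that
\begin{equation}\label{eq:reach}
\dist(m',T_m)\le C\eta\rho^2/r .
\end{equation}
For $\rho<10r$ this follows from (a), and for $\rho\ge r_0/4$ it follows from $r\le r_*$. In between, take $z\in\Gamma$ within $O(\eta r)$ of $m$, and consider the flatness lines at $z$ for the radii $r,2r,4r,\ldots$. The first makes an angle $O(\eta)$ with $T_m$. Each of them makes an angle $O(\eta)$ with the next, because both strips contain a point of $\Gamma$ at a distance from $z$ comparable to the radius. Thus $\dist(m',T_m)\le C\eta\rho[1+\log(\rho/r)]$, which implies Eq.~\eqref{eq:reach}. This inequality says that the two open disks of radius $r/(2C\eta)$ tangent to $M_r$ at $m$ miss $M_r$. So $m$ is the unique point of $M_r$ nearest to $m+t\nu(m)$ for $|t|$ below that radius, and (b) follows.

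The nearest-point projection maps the connected set $\Gamma$ continuously onto $M_r$, so $M_r$ is a single closed curve. By (b), its $t$-neighborhood has area $2tL(r)$. The values $t=r/2$ and $t=3r/2$ give the bounds on $V(r)$. Finally, flatness forces $\operatorname{diam}\Gamma\ge r_0/2$, and hence $L(r)\ge r_0/2$.
\end{proof}

All our errors will be controlled by the mean square roughness
\begin{equation}
e(r)=\frac{E(r)}{L(r)},\qquad E(r)=\frac1r\int\beta(x,40r)^2\,dx .
\end{equation}
For any set, $V(2r)\le CV(r)$ by a covering argument, so Lemma~\ref{lem:curve}(c) gives $e(r)\le C\eta^2$. For $x\in D(m,r)$ we have $\beta(m,20r)\le2\beta(x,40r)$, and a disk of radius $r$ contains a length $O(r)$ of $M_r$. Writing $\sigma$ for arc length, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{M_r}\beta(m,20r)^2\,d\sigma\le\frac C{r^2}\int_{M_r}\int_{D(m,r)}\beta(x,40r)^2\,dx\,d\sigma\le CE(r).
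\end{equation}

We first show that the entropy sees the boundary at the scale of the box. It is essential that there is no error of first order in the roughness.

\begin{lemma}\label{lem:entropy}
For $\varepsilon\le r_*$, we have $\mathcal S(\varepsilon)=2S_0\,\varepsilon L(\varepsilon)\,[1+O(e(\varepsilon))]$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ as the unit of length. By Lemma~\ref{lem:curve},
\[
\mathcal S=\int_{M_\varepsilon}\int_{-2}^{2}h(p(m+t\nu,\varepsilon))\,(1-\kappa t)\,dt\,d\sigma .
\]
In view of Eq.~\eqref{eq:fubini}, it suffices to show that the inner integral is $2S_0+O(w^2)$, where $w=C\beta(m,20\varepsilon)$. Put $m$ at the origin with $\nu$ vertical. In $D(m,10)$, the function $\chi=\mathbf 1_A-\mathbf 1_{\{y_2<0\}}$ vanishes outside the strip $|y_2|\le w$, and $\kappa=O(w)$.

Write $p=P(t)+q(t)$ and $\tau=1-|t|$. For $\tau\ge2w$, the intersection of the box with the strip differs from the rectangle $|y_1|\le\sqrt{1-t^2}$, $|y_2|\le w$ by an area $O(w^2/\sqrt\tau)$. Therefore $q=O(w\sqrt\tau)$ and
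\[
q(t)=q_0(t)+O(w^2/\sqrt\tau),\qquad q_0(t)=\frac1\pi\int_{|y_1|\le\sqrt{1-t^2},\ |y_2|\le w}\chi\,dy .
\]
The quantity $\min(P,1-P)$ is comparable to $\tau^{3/2}$. It is therefore at least $2|q|$ when $\tau\ge C_0w$, for a large absolute constant $C_0$. In that range, Taylor's formula and $|h''(p)|=1/[p(1-p)]$ give
\[
h(p)=h(P)+h'(P)\,q_0+O\!\left(w^2\tau^{-1/2}(1+|\log\tau|)\right).
\]
The remainder has integral $O(w^2)$. The middle term has integral zero, because $q_0(t)$ is even and $h'(P(t))$ is odd.

For $\tau<C_0w$, both $p$ and $P$ are within $O(w^{3/2})$ of $0$ or $1$, and both entropies vanish for $|t|>1+w$. This range contributes $O(w^{5/2}\log(1/w))=O(w^2)$. Thus $\int h(p)\,dt=2S_0+O(w^2)$.

The same estimates show that $\int|h(p)-h(P)|\,dt=O(w)$. Since $h(P(t))$ is even, the curvature term $\kappa\int t\,h(p)\,dt$ is also $O(w^2)$.
\end{proof}

The number of boundary boxes behaves differently. A disk of radius $\varepsilon$ that rolls along $\Gamma$ enters the valleys of slope $\eta$ down to a width of about $\eta\varepsilon$. It therefore detects details much smaller than itself.

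\begin{lemma}\label{lem:volume}
For $\varepsilon\le r_*$ and $0<\lambda\le1$,
\begin{align}
V(\varepsilon)&\ge2\varepsilon L(K\eta\varepsilon)\,[1-Ce(K\eta\varepsilon)],\label{eq:Vlow}\\
V(\varepsilon)&\le2\varepsilon L(\lambda\varepsilon)\,[1+C\lambda^2+Ce(\lambda\varepsilon)+C\varepsilon/r_0].\label{eq:Vup}
\end{align}
\end{lemma}

\begin{proof}
Let $r=K\eta\varepsilon$, so that the normal coordinates of $M_r$ are injective for $|t|<2\varepsilon$. For $m\in M_r$, let $t_m$ be the largest $t\in[-r,r]$ with $m+t\nu\in\Gamma$. By Lemma~\ref{lem:curve}(a), $|t_m|\le\varepsilon$ and $|\kappa t_m|\le C\beta(m,20r)^2$. All the points $m+t\nu$ with $|t-t_m|<\varepsilon$ are within $\varepsilon$ of $\Gamma$. They fill an area
\[
\int_{M_r}\int_{t_m-\varepsilon}^{t_m+\varepsilon}(1-\kappa t)\,dt\,d\sigma=2\varepsilon\int_{M_r}(1-\kappa t_m)\,d\sigma ,
\]
and Eq.~\eqref{eq:fubini} gives Eq.~\eqref{eq:Vlow}.

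For the upper bound we adapt the tube inequality of Hotelling and Naiman~\cite{hotelling,naiman} to a variable radius. Let now $r=\lambda\varepsilon$ and
\[
G(m)=Cr\int\beta(x,40r)\,\varphi_r(m-x)\,dx .
\]
If $C$ is large enough, every point of $\Gamma$ is within $G(m)$ of its projection $m$ on $M_r$. Along $M_r$ we have $G=O(\eta r)$ and $G'=O(\eta)$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:fubini} give
\begin{equation}\label{eq:G}
\int_{M_r}\left(G^2/r^2+G'^2\right)d\sigma\le CE(r).
\end{equation}

The $\varepsilon$-neighborhood of $\Gamma$ is covered by the disks $D(m(\sigma),R(\sigma))$, with $R=\varepsilon+G\le2\varepsilon$ and $0\le\sigma\le L(r)$. Consider a covered point outside the closure of the initial disk. When it is first reached, it has the form $m+Rn$ with a unit vector $n$ such that $m'\cdot n+R'\ge0$. The Jacobian of this parametrization is $R\,(m'\cdot n+R')$, so
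\[
V(\varepsilon)\le4\pi\varepsilon^2+\int_{M_r}R\int_0^{2\pi}(\cos\theta+R')_+\,d\theta\,d\sigma .
\]
The inner integral is $2+\pi R'+O(R'^2)$, and $RR'$ has zero integral over a closed curve. Hence
\[
V(\varepsilon)\le4\pi\varepsilon^2+2\varepsilon L(r)+\int_{M_r}\left(2G+C\varepsilon G'^2\right)d\sigma .
\]
Since $2G\le\varepsilon(\lambda^2+G^2/r^2)$, Eq.~\eqref{eq:G} and $L(r)\ge r_0/2$ give Eq.~\eqref{eq:Vup}.
\end{proof}

Taking $\lambda=K\eta$ in the last two lemmas, we obtain for all $\varepsilon\le\eta r_*$
\begin{equation}\label{eq:twoscale}
S_b=\frac{2S_0}{|\Omega|}\,\varepsilon L(\varepsilon)\,[1+O(\eta^2)],\qquad
S_{bb}=S_0\,\frac{L(\varepsilon)}{L(K\eta\varepsilon)}\,[1+O(\eta^2)].
\end{equation}
The basin entropy measures the length of the boundary at the scale of the box. The boundary basin entropy measures how much longer the boundary becomes when the resolution is refined by a factor $K\eta$.

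\section{Uncertainty exponent: a complete test for flat boundaries}
\label{sec:exponent}

If $L(r)$ grows like $r^{-\delta}$, Eq.~\eqref{eq:twoscale} suggests $S_{bb}\approx S_0\eta^\delta$. However, its error $O(\eta^2)$ hides this effect when $\delta$ is much smaller than $\eta^2$, as happens if the rough parts of the boundary are sparse. The next theorem has no such restriction.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $\eta_0<1/C$ with the following property. If the boundary $\Gamma$ is an $\eta$-flat Jordan curve with $\eta\le\eta_0$ and uncertainty exponent $\alpha=1-\delta$, then
\begin{equation}\label{eq:main}
S_0\,(\delta/C)^{\delta/2}\ \le\ \Sbar\ \le\ S_0\,(C\eta)^{\delta},
\end{equation}
where both sides equal $S_0$ for $\delta=0$. In particular, $\Sbar=S_0$ if and only if $\alpha=1$, and $\Sbar<S_0$ if and only if $\alpha<1$.
\end{theorem}

The idea is that roughness creates length, so the errors $e(r)$ are paid for by the growth of $L(r)$. We use the traveling salesman theorem of Jones~\cite{jones}. In integral form, it states that every rectifiable planar curve $M$, with Jones numbers $\beta_M$, satisfies
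\begin{equation}\label{eq:jones}
\int_0^\infty\!\!\int\beta_M(x,r)^2\,dx\,\frac{dr}{r^2}\le C\,\operatorname{length}(M).
\end{equation}

\begin{lemma}\label{lem:errors}
We have $\int_\varepsilon^{r_*}e(r)\,dr/r\le C\log L(\varepsilon)+O_\Gamma(1)$.
\end{lemma}

\begin{proof}
Let $F(\varepsilon)=\int_\varepsilon^{r_*}E(r)\,dr/r$ and $M=M_\varepsilon$. Since $\Gamma$ lies within $\varepsilon$ of $M$, for $r\ge\varepsilon$ we have
\[
\beta(x,40r)\le2\beta_M(x,41r)+\varepsilon/r .
\]
The left side vanishes outside the $41r$-neighborhood of $M$, whose area is $O(rL(\varepsilon))$ for $r\le r_*$. By Eq.~\eqref{eq:jones},
\[
F(\varepsilon)\le CL(\varepsilon)+CL(\varepsilon)\int_\varepsilon^{r_*}\frac{\varepsilon^2}{r^2}\,\frac{dr}r\le CL(\varepsilon).
\]
Thus $F(r)+r_0\le CL(r)$ for every $r\le r_*$. As $E(r)/r=-F'(r)$ almost everywhere,
\[
\int_\varepsilon^{r_*}\frac{E(r)}{L(r)}\,\frac{dr}r\le C\int_\varepsilon^{r_*}\frac{-F'(r)}{F(r)+r_0}\,dr=C\log\frac{F(\varepsilon)+r_0}{r_0}\le C\log\frac{CL(\varepsilon)}{r_0}.\qedhere
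\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda\in(0,1]$. For $\rho\le r_*$, Lemmas~\ref{lem:entropy} and~\ref{lem:volume} give
\begin{align*}
\log\frac{S_0}{S_{bb}(\rho)}&\ge\log\frac{L(K\eta\rho)}{L(\rho)}-Ce(\rho)-Ce(K\eta\rho),\\
\log\frac{S_0}{S_{bb}(\rho)}&\le\log\frac{L(\lambda\rho)}{L(\rho)}+Ce(\rho)+Ce(\lambda\rho)+C\lambda^2+C\rho/r_0 .
\end{align*}
We integrate with respect to $d\rho/\rho$ from $\varepsilon$ to $r_*$. By Lemma~\ref{lem:curve}(c) and $V(2r)\le CV(r)$, the ratio $L(\rho)/L(\varepsilon)$ is bounded above and below for $\lambda\varepsilon\le\rho\le\varepsilon$, by positive constants that depend only on $\lambda$. The main term therefore telescopes:
\[
\int_\varepsilon^{r_*}\log\frac{L(\lambda\rho)}{L(\rho)}\,\frac{d\rho}\rho=\int_{\lambda\varepsilon}^{\varepsilon}\log L(\rho)\,\frac{d\rho}\rho+O_\Gamma(1)=\log\frac1\lambda\,\log L(\varepsilon)+O_\Gamma(1).
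\]
The same holds with $K\eta$ in place of $\lambda$. By Lemma~\ref{lem:errors}, the terms containing $e$ contribute at most $C\log L(\varepsilon)+O_\Gamma(1)$.

Lemma~\ref{lem:curve}(c) also shows that $\limsup_{\varepsilon\to0}\log L(\varepsilon)/\log(1/\varepsilon)=\delta$. We choose $\eta_0$ so small that $\log[1/(K\eta_0)]>C$, divide by $\log(r_*/\varepsilon)$ and take the upper limit. This yields
\[
\delta\left(\log\frac1{K\eta}-C\right)\le\log\frac{S_0}{\Sbar}\le\delta\left(\log\frac1\lambda+C\right)+C\lambda^2 .
\]
If $\delta>0$ we take $\lambda=\sqrt\delta$, and if $\delta=0$ we let $\lambda\to0$. After enlarging $C$ and decreasing $\eta_0$, this is Eq.~\eqref{eq:main}.
\end{proof}

As a check, the two sides of Eq.~\eqref{eq:main} are compatible only if $\delta\le C\eta^2$, which is the known dimension bound of Mattila and Vuorinen~\cite{mattila}. When $\delta$ is comparable to $\eta^2$, as for a uniformly rough boundary, the two sides agree up to a factor $e^{O(\delta)}$ and
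\begin{equation}\label{eq:universal}
\Sbar=S_0\left[1-\tfrac12\,\delta\log(1/\delta)+O(\delta)\right].
\end{equation}
Here the constant in $O(\delta)$ depends on a lower bound for $\delta/\eta^2$. The leading correction depends only on the dimension, and not on the system that produced the boundary.

\section{Julia sets: the law at a single scale}
\label{sec:julia}

The map $z_{n+1}=z_n^2+c$ is one of the examples in Ref.~\cite{daza2022}. For $|c|<1/4$, its Julia set $J_c$ is a Jordan curve that separates the basin of a finite fixed point from the basin of infinity. By Ruelle's formula~\cite{ruelle}, its dimension is $1+\delta$ with $\delta=|c|^2/(4\log2)+O(|c|^3)$. For this family the average over scales is not needed.

\begin{theorem}\label{thm:julia}
For every sufficiently small $c\ne0$ there is an $\varepsilon_c>0$ such that, for all $\varepsilon\le\varepsilon_c$,
\begin{equation}
S_{bb}(\varepsilon)=S_0\left[1-\frac{|c|^2}{4\log2}\log\frac1{|c|}+O(|c|^2)\right]=S_0\left[1-\tfrac12\,\delta\log\frac1\delta+O(\delta)\right].
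\end{equation}
\end{theorem}

\begin{proof}
We show that $J_c$ is flat, replace $L$ by the length of an inscribed polygon, and compute how that length grows.

\emph{Flatness.} The flatness of such curves is known~\cite{mattila,prause}, but we need a local estimate as well. By the theorems of Ma\~n\'e, Sad and Sullivan~\cite{mss} and of S{\l}odkowski~\cite{slodkowski}, there are homeomorphisms $H_c$ of the plane, holomorphic in $c$ for $|c|<1/4$, such that $H_0$ is the identity, $H_c$ maps the unit circle onto $J_c$, and
\begin{equation}\label{eq:conj}
H_c(z^2)=H_c(z)^2+c\qquad(|z|=1).
\end{equation}
Let $a,b,z$ be distinct points with $|z-a|\le2|b-a|$. The ratio on the left of Eq.~\eqref{eq:similar} is a holomorphic function of $c$ that omits $0$ and $1$. By Schottky's theorem, it is bounded by an absolute constant for $|c|\le1/8$. The Schwarz lemma then gives
\begin{equation}\label{eq:similar}
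\frac{H_c(z)-H_c(a)}{H_c(b)-H_c(a)}=\frac{z-a}{b-a}+O(|c|).
\end{equation}
Given $a$ on the circle and $r$ below some $r_0(c)$, choose $b$ on the circle with $|b-a|\le|c|$ and $|H_c(b)-H_c(a)|=r$. On $D(a,2|b-a|)$, the map $H_c$ is within $O(|c|r)$ of a similarity, so the image of this disk contains $D(H_c(a),r)$. In the same disk, the circle is within $O(|c||b-a|)$ of its tangent. Hence $J_c$ is $\eta$-flat with $\eta=C|c|$.

\emph{Polygons.} Let $r$ be small. Take a polygon whose vertices are the images under $H_c$ of consecutive points of the circle, and whose edges have lengths between $r/10$ and $2r$. We claim that its length is $L(r)[1+O(\eta^2)]$.

By Lemma~\ref{lem:curve}(a), each edge stays at a distance $t=O(\eta r)$ from $M_r$ and makes an angle $\theta=O(\eta)$ with it. Projection on $M_r$ multiplies lengths by $\cos\theta/(1-\kappa t)=1+O(\eta^2)$. By Eq.~\eqref{eq:similar}, all the edges have $A$ on their left, so the projection moves monotonically around $M_r$. Also by Eq.~\eqref{eq:similar}, each edge and the arc of $J_c$ that it spans lie in a disk contained in the annulus of Lemma~\ref{lem:curve}(b). The polygon is thus homotopic in that annulus to a Jordan curve, and its projection goes around $M_r$ exactly once. This proves the claim.

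\emph{Growth of the length.} Let $I$ be a dyadic arc of the circle of generation $n$, with endpoints $a$ and $b$, and let $q_I(c)=H_c(b)-H_c(a)$. Choose the integer $k$ with $K\eta/2<2^{-k}\le K\eta$, so that $k=\log_2(1/|c|)+O(1)$. For each of the $2^k$ subarcs $I'$ of generation $n+k$, put
\[
Z=\frac{q_{I'}(c)/q_I(c)}{q_{I'}(0)/q_I(0)} .
\]
This is a product of $k$ factors, one for each generation. By Eq.~\eqref{eq:similar}, each factor is holomorphic and bounded for $|c|\le1/8$, and equals $1$ at $c=0$. Hence $Z=1+c\dot Z+O(k^2|c|^2)$, where the derivative $\dot Z$ at $c=0$ is $O(k)$.

Let $\langle\cdot\rangle$ denote the mean over the subarcs. We have $q_{I'}(0)/q_I(0)=2^{-k}[1+O(2^{-n})]$ and $\sum q_{I'}=q_I$, so $\langle Z\rangle=1+O(2^{-n})$. From $|Z|=\operatorname{Re}Z+\frac12(\operatorname{Im}Z)^2+O(|Z-1|^3)$ we get
\begin{equation}\label{eq:growth}
\frac{\sum|q_{I'}(c)|}{|q_I(c)|}=1+\frac12\left\langle(\operatorname{Im}c\dot Z)^2\right\rangle+O(k^3|c|^3+2^{-n}).
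\end{equation}

Differentiating Eq.~\eqref{eq:conj} at $c=0$, the bounded function $v=\partial_cH_c|_{c=0}$ satisfies $v(z^2)=2zv(z)+1$ on the circle. Iteration gives $v(z)=-\sum_{j\ge1}2^{-j}z^{1-2^j}$. Write $\omega_j=z^{-2^j}$, and let $\mathbb E_I$ be the mean over $I$ with respect to arc length. Consider the $j$th term of the logarithmic derivative $[v(b)-v(a)]/(b-a)$ of $q_I$. For $j\ge n$ it equals $-2^{-j}$, because $a^{2^j}=b^{2^j}=1$. For $j<n$ it equals
\[
(1-2^{-j})\,\frac{\int_I\omega_j\,dz}{\int_Idz}=(1-2^{-j})\,\mathbb E_I\omega_j+O(2^{-n}).
\]
We subtract this from the corresponding expression for $I'$. Since $\mathbb E_I\omega_j=0$ for $j\ge n$ and $|\mathbb E_{I'}\omega_j-\mathbb E_I\omega_j|\le C\min(1,2^{j-n})$, we find
\[
\operatorname{Im}c\dot Z=\mathbb E_{I'}Y-\mathbb E_IY+O(|c|n2^{-n}),\qquad Y=\sum_{j=1}^{n+k-1}\operatorname{Im}(c\,\omega_j).
\]
The mean square of $\mathbb E_{I'}Y-\mathbb E_IY$ is $\Var_IY-\langle\Var_{I'}Y\rangle$. The last term is $O(|c|^2)$, because $|Y'|\le|c|2^{n+k}$.

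Split $Y=Y_1+Y_2$ into the terms with $j<n$ and those with $j\ge n$. Since $|Y_1'|\le|c|2^n$, we have $\Var_IY_1=O(|c|^2)$. An integration by parts bounds the covariance of $Y_1$ with the $j$th term of $Y_2$ by $C|c|^22^{n-j}$, and these bounds sum to $O(|c|^2)$. The $k$ terms of $Y_2$ are orthogonal on $I$, each with mean zero and mean square $|c|^2/2$. Thus $\Var_IY=k|c|^2/2+O(|c|^2)$. For $n$ large enough in terms of $c$, the ratio in Eq.~\eqref{eq:growth} is therefore $1+k|c|^2/4+O(|c|^2)$, uniformly in $I$.

Finally, partition the circle into the maximal dyadic arcs with $|q_I(c)|\le\varepsilon$. Their generations tend uniformly to infinity as $\varepsilon\to0$, and Eq.~\eqref{eq:similar} gives $|q_I(c)|>\varepsilon/3$. The chords of their subarcs $I'$ lie between $r/10$ and $2r$, with $r=K\eta\varepsilon$. Applying the claim to both polygons, we obtain
\[
L(K\eta\varepsilon)/L(\varepsilon)=1+k|c|^2/4+O(|c|^2).
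\]
The theorem now follows from Eq.~\eqref{eq:twoscale} and Ruelle's formula.
\end{proof}

For these Julia sets $\eta^2$ is comparable to $\delta$, so both bounds in Theorem~\ref{thm:main} are attained up to the value of $C$.

The flatness step used only the holomorphic dependence of $H_c$. It applies to any holomorphic one-parameter family of rational maps near a hyperbolic member whose Julia set is the unit circle. Hamilton~\cite{hamilton} proved that a rational Julia set that is a Jordan curve is either a circle or a line, or has Hausdorff dimension greater than one. Theorem~\ref{thm:main} thus shows that, for all nearby maps in such a family, $\Sbar=S_0$ if the Julia set is a round circle and $\Sbar<S_0$ in every other case.

\section{Wada property: fractal boundaries with the smooth value}
\label{sec:wada}

Puy \emph{et al.}~\cite{puy} warned that pathological boundaries could escape their test. We now show that this happens already for piecewise linear maps. In particular, $S_{bb}\ne S_0$ is not a necessary condition for fractality in general.

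\begin{theorem}\label{thm:wada}
Let $0<S_*<\log3$. For every sufficiently small $\alpha>0$ there is a piecewise linear map of the cylinder with three exits, whose exit basins have the Wada property and uncertainty exponent $\alpha$, and for which $S_{bb}(\varepsilon)\to S_*$ as $\varepsilon\to0$. In particular, one can take $S_*=S_0$.
\end{theorem}

\begin{proof}
For $\alpha\le1/2$, define $\varrho$ by $3\varrho^{1-\alpha}+\varrho^{\sqrt2(1-\alpha)}=1$. Divide $[0,1]$ into consecutive intervals $I_1,U_1,I_2,U_2,I_3,U_3,I_4$. The first three $I_i$ have length $\varrho$, and $I_4$ has length $a=\varrho^{\sqrt2}$, which is bounded away from zero. The holes $U_j$ share the remaining length in proportions $g=(g_1,g_2,g_3)$.

The map stretches each $I_i$ linearly onto $[0,1]$ and leaves the angular coordinate unchanged. Points in $U_j$ leave through exit $j$, and points outside $[0,1]$ are assigned to exit~1. The surviving points form a Cantor set $\Lambda$ of dimension $1-\alpha$. We call the components of the iterated preimages of $[0,1]$ \emph{cells}. Each cell is a scaled copy of $[0,1]$ with the same coloring. If all $g_j>0$, the three basins therefore have the common boundary $\Lambda\times\text{circle}$.

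The angle can be integrated out. Then $V(\varepsilon)$ is the length of the $\varepsilon$-neighborhood of $\Lambda$, and $\mathcal S(\varepsilon)$ is the integral of the Gibbs entropy of the three basin fractions. These are computed with the kernel $\varepsilon^{-1}\psi(\cdot/\varepsilon)$, where $\psi(u)=\frac2\pi\sqrt{1-u^2}$ on $[-1,1]$. We use these formulas for all $\varepsilon>0$, and also when some $g_j=0$.

The maximal cells of length at most $\ell<1$ are longer than $a\ell$ and satisfy $\sum|I|^{1-\alpha}=1$. Their total length is thus between $(a\ell)^\alpha$ and $\ell^\alpha$. In particular, $V(\varepsilon)\ge(a\varepsilon)^\alpha$.

To see that $S_{bb}$ converges, we use the renewal method familiar from the study of Minkowski contents~\cite{gatzouras}. For $X=\mathcal S$ or $X=V$, self-similarity gives
\[
X(\varepsilon)=\sum_i|I_i|\,X(\varepsilon/|I_i|)+O(\varepsilon),
\]
because the integrands on the two sides agree except within $\varepsilon$ of the endpoints of the $I_i$. Put $f(t)=e^{\alpha t}X(e^{-t})$ for $t\ge0$ and $f(t)=0$ for $t<0$, and let $t_i=-\log|I_i|$. Then
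\[
f(t)=\sum_i|I_i|^{1-\alpha}f(t-t_i)+y(t),
\]
where $y$ is piecewise continuous and $|y(t)|\le Ce^{-(1-\alpha)t}$, uniformly in $g$. The weights sum to one and $t_4/t_1$ is irrational. By the key renewal theorem~\cite{feller},
\[
\lim_{t\to\infty}f(t)=\frac{\int_0^\infty y(t)\,dt}{\sum_i|I_i|^{1-\alpha}t_i}.
\]
For fixed $\varepsilon$, both $\mathcal S$ and $V$ are continuous in $g$. Indeed, the cells of each generation move continuously, and their total length tends to zero with the generation, independently of $g$. By dominated convergence, $S_\infty(g)=\lim_{\varepsilon\to0}\mathcal S/V$ exists and is continuous in $g$. For $g=(1,0,0)$ there is only one color, so $S_\infty=0$.

Now take $g=(\frac13,\frac13,\frac13)$, so that each basin fills one third of every cell. Fix a small $\theta>0$, and let $Q$ be the union of the maximal cells of length at most $\theta\varepsilon$. Let $w(x)$ be the weight of $Q$ in the box at $x$, and let $w_j(x)$ be the part of it that belongs to basin $j$. Since $\psi$ has bounded variation, $w_j=w/3+O(\theta)$. By concavity, the entropy of the box is at least
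\[
\sum_jw_j\log(w/w_j)\ge w\log3-\zeta(\theta),
\]
where $\zeta(\theta)\to0$ as $\theta\to0$ by uniform continuity. The function $w$ is supported within $2\varepsilon$ of $\Lambda$, and its integral is $|Q|\ge(a\theta\varepsilon)^\alpha$. The maximal cells of length at most $\varepsilon/\theta$ give $V(2\varepsilon)\le(\varepsilon/\theta)^\alpha(1+4\theta/a)$. Therefore
\[
S_{bb}(\varepsilon)\ge\frac{\mathcal S(\varepsilon)}{V(2\varepsilon)}\ge\frac{(a\theta^2)^\alpha}{1+4\theta/a}\log3-\zeta(\theta).
\]
This exceeds $S_*$ if we take first $\theta$ and then $\alpha$ small. By continuity, $S_\infty(g)=S_*$ at an interior point of the segment between the two choices of $g$, and there all $g_j$ are positive.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The division between smooth and fractal boundaries in Ref.~\cite{daza2022} can now be stated in the form of Table~\ref{table}. Among flat curves, the boundary basin entropy decides whether $\alpha=1$ or $\alpha<1$, and its deficit bounds the dimension from both sides. For uniformly rough curves the deficit determines the excess dimension $\delta$ to leading order. For the quadratic map, one small box size is enough.

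\begin{table}[h]
\begin{center}
\begin{tabular}{lccl}
\hline
Boundary type & $\alpha$ & Basins & Boundary basin entropy\\
\hline
Flat curve of dimension one & $1$ & 2 & $\Sbar=S_0$\\
Flat fractal curve & $1-\delta$ & 2 & $(\delta/C)^{\delta/2}\le\Sbar/S_0\le(C\eta)^\delta<1$\\
Julia set with small $c$ & $1-\delta$ & 2 & $S_{bb}/S_0=1-\frac12\delta\log\frac1\delta+O(\delta)$\\
Wada & $\to0$ & 3 & any limit in $(0,\log3)$, including $S_0$\\
\hline
\end{tabular}
\caption{\label{table}Classification by the boundary basin entropy. For $\eta$-flat curves with $\eta\le\eta_0$, the conditions in the first two rows are necessary and sufficient. The last row shows that no such equivalence holds for arbitrary boundaries.}
\end{center}
\end{table}

The sign of the deviation has a simple meaning. Roughness increases both the total entropy and the number of boundary boxes, but the second increase is larger because it includes details smaller than the box. The additional boxes barely touch the boundary and carry almost no entropy. A value of $S_{bb}$ below $0.439$ therefore does not mean that a boundary is more predictable than a smooth one. By Eq.~\eqref{eq:twoscale}, the basin entropy of a flat fractal curve still exceeds that of any smooth curve along a sequence of box sizes tending to zero.

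The results have some limits. They concern planar phase spaces and exact basin fractions, and we have not computed the constants $\eta_0$ and $C$. Observing the deficit on a grid would require resolving the scale $\eta\varepsilon$ and controlling the bias studied in Ref.~\cite{puy}. The criteria of Ref.~\cite{daza2022} for riddled and intermingled basins, and its relation with the Wada index, are not addressed here. It remains open whether Theorem~\ref{thm:main} extends to hypersurfaces, for which Eq.~\eqref{eq:jones} would have to be replaced.

\end{document}
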